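# Small Window Overlaps Measure the Stabilized Full Volume Overlap of 3D Spin Glasses

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Gaussian Edwards-Anderson spin glass in three dimensions, or in any other dimension, at every positive temperature. We prove that the overlap in a large fixed window coincides with the full volume overlap once the system is stabilized by a mean field interaction. This interaction vanishes in the thermodynamic limit and only has to exceed a boundary term. For the model without any perturbation we prove that the window distribution tends to two delta functions at $\pm q_{\rm EA}$ exactly when the stabilized full volume distribution does. We also prove that a broad window distribution forces replica symmetry breaking, as defined by the response of the free energy. We do not decide which case occurs in three dimensions.

---

This note takes up a question raised by the simulations of Marinari, Parisi, Ricci-Tersenghi and Ruiz-Lorenzo [1]: what does the overlap in a small window say about the whole of a short range spin glass? On lattices of size 8 and 12 they found that window overlaps resemble the full volume overlap, as the theory of Replica Symmetry Breaking (RSB) predicts [2]. Newman and Stein [3] had argued instead that domain walls can broaden the full volume distribution while large windows show only two delta functions. The TNT scenario [4] is of this kind, and the numerical debate continues [5].

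Agreement of window and full volume overlaps has been proved in the Kac limit [6], in the limit of infinite dimension [7], and for chains with power law couplings [8]. For nearest neighbor couplings in fixed dimension, window link overlaps are known to be stochastically stable [9], and the full volume overlap has been compared with replicated free energies [10]. We know of no theorem in this setting that identifies the two overlaps.

It helps to distinguish two full volume overlaps. The *standard* one is measured in simulations. The *stabilized* one is measured in the presence of an infinitesimal long range random interaction, following Franz, Mézard, Parisi and Peliti [11]. Its moments are derivatives of the free energy, so boundary effects cannot produce them.

Our conclusion is that small windows probe the stabilized overlap. In the stabilized system the two are equal, for typical pairs of configurations and not only in distribution. In the standard system the test proposed in [3] and carried out in [1] has the same answer as the stabilized overlap.

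We now make this precise. We work on the periodic lattice of side $L\ge3$ in dimension $d$, with $N=L^d$ sites, at any $0<\beta<\infty$. For a bond $e=\langle xy\rangle$ put $s_e=\sigma_x\sigma_y$. The standard Hamiltonian is

$$H=-\sum_e J_es_e ,$$

with independent standard Gaussian $J_e$. Let $\sigma,\tau$ be two replicas. Brackets denote the Gibbs average, while $\mathbb E$ and ${\rm Var}$ refer to disorder and replicas together.

The bond from $x$ in a positive coordinate direction is said to be based at $x$. The spin overlap and the link overlap of a set $w$ of sites are

$$q_w=\frac1{|w|}\sum_{x\in w}\sigma_x\tau_x,\qquad Q_w=\frac1{d|w|}\sum_{e\text{ based in }w}s_e(\sigma)s_e(\tau).$$

We write either of them as $R_w=n_w^{-1}\sum_iS_i(\sigma)S_i(\tau)$, where $i$ runs over $n_w$ sites or bonds. The symbol $R_B$ refers to a cubic window of side $B$, and $R_L$ to the whole lattice.

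Fix $\xi(R)=\sum_{p\ge1}a_pR^{2p}$ with $a_p\ge0$, $a_1>0$, $\xi(1)=1$ and $\xi'(1)<\infty$. With new independent standard Gaussians $g$, set

$$M_w(\sigma)=\sqrt{|w|}\,\sum_p\sqrt{a_p}\;n_w^{-p}\sum_{i_1,\dots,i_{2p}}g_{i_1\dots i_{2p}}S_{i_1}\cdots S_{i_{2p}} .$$

Its covariance is $|w|\,\xi(R_w)$. The simplest case, $R=q$ and $\xi(q)=q^2$, is a Sherrington-Kirkpatrick interaction.

Let $f_L(\epsilon)=N^{-1}\mathbb E\log Z$ for the Hamiltonian $H-\sqrt\epsilon\,M_w$, with $w$ the whole lattice and $0\le\epsilon\le1$. We will see that $f_L$ has a concave limit $f$. The response

$$\Xi_R=1-\frac2{\beta^2}f'(0^+)$$

is the thermodynamic definition of the average of $\xi(R)$. We call the system *stabilized* when $\epsilon=\epsilon_L$ satisfies

$$\epsilon_L\to0,\qquad L\,\epsilon_L\to\infty .$$

The total variance of the perturbation is then much smaller than the volume and much larger than the surface. The standard system has $\epsilon=0$.

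**Theorem 1.** *Let $R=q$ or $R=Q$.*

*(a) In the standard system, $\limsup_{B\to\infty}\limsup_{L\to\infty}\mathbb E\,\xi(R_B)\le\Xi_R$.*

*(b) In the stabilized system, $\mathbb E\,\xi(R_L)\to\Xi_R$ and*

$$\lim_{B\to\infty}\limsup_{L\to\infty}\ \mathbb E\,(R_B-R_L)^2=0 .$$

*The mean square difference also vanishes if $B\le L$ diverges with $L$ at any rate.*

By a *limit* of either system we mean a weak limit of the law of $(J,\sigma,\tau)$ along a subsequence of sizes. Limits exist by compactness and are translation invariant. By the ergodic theorem, in any limit $q_B$ and $Q_B$ converge in mean square to random variables $q_\infty$ and $Q_\infty$. The test of [3] asks for the law of $q_\infty$ in the standard system.

Let $\gamma_r(\cdot|\sigma)$ be the Gibbs average for $H$ in the box $\{-r,\dots,r\}^d$, with the outside spins frozen to $\sigma$. The Edwards-Anderson parameter, the mean squared magnetization in a pure state, is

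$$q_{\rm EA}=\lim_{r\to\infty}\lim_{L\to\infty}\mathbb E\,\gamma_r(\sigma_0|\sigma)^2 .$$

We will show that these limits exist and are the same in both systems.

**Theorem 2.** *One always has $\Xi_q\le\xi(q_{\rm EA})$, and the following are equivalent.*

1. *In some limit of the standard system, $|q_\infty|=q_{\rm EA}$ almost surely.*
2. *This holds in every limit of the standard system.*
3. *In the system stabilized with $R=q$, the law of $q_L$ tends to $\frac12(\delta_{q_{\rm EA}}+\delta_{-q_{\rm EA}})$.*
4. *$\Xi_q=\xi(q_{\rm EA})$.*

**Theorem 3.** *In the system stabilized with $R=Q$ and $\xi(Q)=Q^2$, the variance ${\rm Var}\,Q_L$ tends to a number $v$. Consider any limit of the standard system.*

*(a) If $|q_\infty|$ is not almost surely constant, then $v\ge{\rm Var}\,Q_\infty>0$.*

*(b) If $|q_\infty|=q_{\rm EA}>0$ almost surely, then $v=0$.*

The hypotheses of Theorem 3 concern only the unperturbed model simulated in [1].

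We begin the proofs with some Gaussian tools. All our models have weights

$$\exp\Big(\sum_\alpha\sqrt{t_\alpha}\,g_\alpha X_\alpha(\sigma)\Big),$$

where each $X_\alpha$ is a product of spins and $t_\alpha\ge0$ includes the factor $\beta^2$. Terms with the same product can be merged, so the sum may be taken finite. Write $F(t)=\mathbb E\log Z$, $\mu_\alpha=\langle X_\alpha\rangle$ and $c_{\alpha\alpha'}=\langle X_\alpha X_{\alpha'}\rangle-\mu_\alpha\mu_{\alpha'}$.

The concavity in the next lemma and its proof by the Brascamp-Lieb inequality are due to [7, 8, 12], and [8] also contains a variance bound like (d). We include the argument because we need arbitrary spin products.

**Lemma 1.**

*(a) $\partial F/\partial t_\alpha=\frac12(1-\mathbb E\mu_\alpha^2)\in[0,\frac12]$. Also, $F$ cannot increase if the covariance of the Hamiltonian is increased pointwise at fixed total variance.*

*(b) Let $\Phi$ be a function of the variables $g_\alpha X_\alpha(\sigma)$ with $|\nabla\Phi|\le\kappa$. Then ${\rm Var}\,\Phi\le\kappa^2$, and $\mathbb Ee^{\lambda(\Phi-\mathbb E\Phi)}\le e^{\lambda^2\kappa^2/2}$ for real $\lambda$.*

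*(c) $F$ is concave on $\{t\ge0\}$.*

*(d) Let $C(\sigma,\tau)=\sum_\alpha\lambda_\alpha X_\alpha(\sigma)X_\alpha(\tau)$ and $V_2=\sum\lambda_\alpha\lambda_{\alpha'}\mathbb E c_{\alpha\alpha'}^2$. Then $V_2\le{\rm Var}\,C\le3V_2$.*

*(e) Switch on new terms of total variance $V$. The new joint law of the disorder and $n$ replicas has relative entropy at most $nV$ with respect to the old one.*

*Proof.* Part (a) is Gaussian integration by parts, integrated along a segment for the second statement.

Given $n$ replicas $\sigma^1,\dots,\sigma^n$, the variables $g$ have a density $e^{-U}$, where $U$ is $|g|^2/2+n\log Z$ plus an affine function. Thus

$$(\nabla^2U)_{\alpha\alpha'}=\delta_{\alpha\alpha'}+n\sqrt{t_\alpha t_{\alpha'}}\,c_{\alpha\alpha'},\qquad \nabla^2U\ge1 .$$

For every configuration $\rho$, the gauge transformation $g_\alpha\to g_\alpha X_\alpha(\rho)$, $\sigma^l\to\rho\sigma^l$ preserves the joint law. So the variables in (b) have the law of $g$ given $\sigma\equiv+1$. Part (b) is then the standard pair of inequalities for a density with $\nabla^2U\ge1$ [13].

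The Brascamp-Lieb inequality [13] bounds the variance of a function $\psi$ under $e^{-U}$ by the mean of $\nabla\psi\cdot(\nabla^2U)^{-1}\nabla\psi$. Take $\psi=\langle u\rangle$, where the observable $u$ may depend on the given replicas. With $X=\sum y_\alpha\sqrt{t_\alpha}X_\alpha$,

$$\nabla\psi\cdot(\nabla^2U)^{-1}\nabla\psi\le\sup_y\big[2\langle X;u\rangle-n\langle X;X\rangle\big]\le\frac1n\langle u;u\rangle ,$$

where the semicolon denotes a Gibbs covariance. Hence

$$\mathbb E\,{\rm Var}\big(\langle u\rangle\,\big|\,\sigma^1,\dots,\sigma^n\big)\le\frac1n\,\mathbb E\langle u;u\rangle .\tag{1}$$

Put $V_0={\rm Var}\langle C\rangle\ge0$ and $V_1=\sum\lambda_\alpha\lambda_{\alpha'}\mathbb E[\mu_\alpha\mu_{\alpha'}c_{\alpha\alpha'}]\ge0$. Expanding the square gives ${\rm Var}\,C=V_0+2V_1+V_2$.

Apply (1) with $n=1$ and $u=C(\cdot,\sigma^1)$. By gauge invariance the conditional mean of $\langle u\rangle$ does not depend on $\sigma^1$. So (1) reads $V_0+V_1\le V_1+V_2$.

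Next take $n=2$ and $u=C(\cdot,\sigma^1)-C(\cdot,\sigma^2)$. The conditional mean of $\langle u\rangle$ is antisymmetric in $\sigma^1,\sigma^2$. It is also symmetric, by the gauge transformation with $\rho=\sigma^1\sigma^2$, so it vanishes. Now (1) reads $2V_1\le V_2$. This proves (d).

A second integration by parts gives

$$\frac{\partial^2F}{\partial t_\alpha\partial t_{\alpha'}}=-\frac12\,\mathbb E\big[c_{\alpha\alpha'}^2-2\mu_\alpha\mu_{\alpha'}c_{\alpha\alpha'}\big].$$

The second derivative of $F$ in the direction $\lambda$ is therefore $-\frac12(V_2-2V_1)\le0$, which proves (c).

In (e), the relative entropy per replica is the mean of the added terms minus the increase of $F$. That mean is $\sum t_\alpha(1-\mathbb E\mu_\alpha^2)\le V$, summed over the new terms, and the increase is nonnegative. ∎

We can now compare windows with the full volume. The comparison of a global mean field term with mean field terms on blocks comes from [6, 14]. Using concavity to turn it into an overlap inequality comes from [8], where the Hamiltonian has long range couplings on every scale. Here there are none on the scale of the window, and we bound both overlaps by the same derivative at $\epsilon=0$.

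*Proof of Theorem 1.* Let $\pi_\ell(\epsilon)$ be $\ell^{-d}\mathbb E\log Z$ for an isolated cube $w$ of side $\ell$, with interaction $-\sqrt\epsilon M_w$. We drop all terms that contain a bond leaving the cube. The dropped variance is at most $\beta^2(d+\xi'(1))\ell^{d-1}$, so Lemma 1(a) gives

$$\pi_L(\epsilon)\le f_L(\epsilon)\le\pi_L(\epsilon)+\frac{\beta^2(d+\xi'(1))}{2L}.\tag{2}$$

Partition the lattice into $\lfloor L/\ell\rfloor^d$ cubes of side $\ell$ and single leftover sites. The cubes fill a fraction $\theta\ge1-d\ell/L$ of the volume. Convexity of $\xi$ gives $\sum_w|w|\xi(R_w)\ge N\xi(R_L)$, with equality at $\sigma=\tau$. We may thus replace the global interaction by independent ones on the cells, and then drop terms, without increasing $F$. Hence $f_L(\epsilon)\ge\theta\,\pi_\ell(\epsilon)$.

Together with (2), this shows that $f_L$ and $\pi_L$ both converge to $f=\sup_\ell\pi_\ell$, which is concave by Lemma 1(c). At $\epsilon=0$, cutting a much larger lattice into cubes of side $L$ gives

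$$f(0)\le\pi_L(0)+\frac{\beta^2d}{2L}\le f_L(0)+\frac{\beta^2d}{2L}.\tag{3}$$

We first bound the full volume overlap from below. By concavity, (2) and (3),

$$\frac{\beta^2}2\big(1-\mathbb E\xi(R_L)\big)=f_L'(\epsilon)\le\frac{f_L(\epsilon)-f_L(0)}\epsilon\le f'(0^+)+\frac{\beta^2(2d+\xi'(1))}{2L\epsilon}.$$

For every $L$ and every $0<\epsilon\le1$, therefore,

$$\mathbb E\,\xi(R_L)\ \ge\ \Xi_R-\frac{2d+\xi'(1)}{L\epsilon}.\tag{4}$$

Next we bound the window overlap from above, for any sequence $\epsilon_L\to0$, including $\epsilon_L=0$. Use the partition with $\ell=B$, and add an independent term $-\sqrt b\,M_w$ on each cube, where $0<b\le1$. Call the resulting free energy per site $\varphi(b)$.

Dropping terms gives $\varphi(b)\ge\theta\pi_B(b)$. Translation invariance at $b=0$ and concavity in $b$ give

$$\frac{\beta^2\theta}2\big(1-\mathbb E\xi(R_B)\big)=\varphi'(0)\ge\frac{\theta\,\pi_B(b)-f_L(\epsilon_L)}b .$$

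Here $f_L(\epsilon_L)\to f(0)$ by Lemma 1(a). Let $L\to\infty$, then $B\to\infty$, then $b\to0$. We get

$$\limsup_{B\to\infty}\limsup_{L\to\infty}\mathbb E\,\xi(R_B)\le\Xi_R ,\tag{5}$$

which contains (a).

Finally, $R_L$ is the average of the translates of $R_B$, so $\mathbb E[\xi'(R_L)(R_B-R_L)]=0$. Since $\xi''\ge2a_1$,

$$a_1\,\mathbb E(R_B-R_L)^2\le\mathbb E\,\xi(R_B)-\mathbb E\,\xi(R_L).\tag{6}$$

Inequalities (4), (5) and (6) prove (b) for fixed windows. A growing window can be filled with cubes of fixed side $\ell$, up to a fraction $d\ell/B$. Convexity then gives $\mathbb E\xi(R_B)\le\mathbb E\xi(R_\ell)+O(\ell/B)$, and the same conclusion follows. ∎

Two consequences are immediate. First, in the *standard* system, (5) and (6) give

$$a_1\limsup_{B\to\infty}\limsup_{L\to\infty}\mathbb E(q_B-q_L)^2\le\Xi_q-\liminf_{L\to\infty}\mathbb E\,\xi(q_L).\tag{7}$$

Suppose that the limits $\epsilon\to0$ and $L\to\infty$ commute for the single quantity $\mathbb Eq_L^2$, which is a weak form of stochastic stability [11]. Then window and full volume overlaps coincide without any perturbation. A TNT scenario would have to violate this property.

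Second, if all $a_p>0$, windows of the stabilized system inherit the mean field structure that such perturbations give to the full volume [15]. Indeed

$$Y=N^{-p}\sum g_{x_1\dots x_{2p}}\sigma_{x_1}\cdots\sigma_{x_{2p}}$$

has variance at most 1 by Lemma 1(b). The usual integration by parts then gives the Ghirlanda-Guerra identity for $q_L^{2p}$, with error $O((a_p\epsilon_LN)^{-1/2})$. Panchenko's theorem [15] says that a positive semidefinite exchangeable array satisfying all these identities is ultrametric. By Theorem 1(b), the limiting array of the $q_B^2$ has both properties.

We now show that the perturbation cannot be seen locally in a single replica. Put $K_e=J_es_e(\sigma)$. Below, a *local function* is a smooth function of finitely many $K_e$ with bounded gradient, and $h_x$ denotes the translate of $h$ by $x$.

**Lemma 2.** *Let $h$ be a local function and let $\epsilon_L\to0$, with $\epsilon_L=0$ allowed. Then $\mathbb Eh$ converges as $L\to\infty$, and its limit does not depend on $\epsilon_L$, $R$ or $\xi$. The average of $h_x$ over a window has variance $O(B^{-d})$, uniformly in $L$.*

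*Proof.* The sum of the $h_x$ over $n$ sites has squared gradient at most $C_hn$. Lemma 1(b) gives the variance bound.

Let $\Phi=\sum_xh_x$. Let $\mathbb E_0$ refer to the model that keeps only the bonds inside the cubes of side $\ell$, all other Gaussian variables being present with $t_\alpha=0$. The omitted terms have total variance

$$V\le\beta^2N\,(d/\ell+d^2\ell/L+\epsilon_L).$$

The entropy inequality and Lemma 1(b,e) give, for $\lambda>0$,

$$|\mathbb E\Phi-\mathbb E_0\Phi|\le V/\lambda+\lambda C_hN/2 .$$

Optimizing in $\lambda$ bounds the left side by $\sqrt{2C_hNV}$.

Also $\mathbb E_0\Phi/N=\bar h_\ell+O(1/\ell+\ell/L)$, where $\bar h_\ell$ is the contribution per site of the translates inside one isolated cube. Since $\mathbb E\Phi=N\mathbb Eh$,

$$\limsup_{L\to\infty}|\mathbb Eh-\bar h_\ell|=O(\ell^{-1/2}).$$

This holds for every $\ell$, and $\bar h_\ell$ does not depend on the perturbation. ∎

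Every limit of either system has the following two properties.

*Gibbs property.* Given $J$, $\tau$ and the spins of $\sigma$ outside a box, the spins inside have the Gibbs law for $H$. The same holds with the replicas exchanged. Indeed the mean field terms that touch the box have total variance $O(\epsilon_L)$. By Lemma 1(e) and Pinsker's inequality, removing them changes the joint law by $o(1)$ in total variation. After their removal the property is exact, and it passes to the limit.

*Shift property.* Changing finitely many couplings by fixed amounts, with the spins held fixed, preserves null sets. In finite volume, the shift $J_e\to J_e+\delta$ multiplies the joint density by at most $\exp(|\delta||J_e|+4\beta|\delta|)$. This bound passes to the limit because $J_e$ is Gaussian.

By the backward martingale theorem, $m(X)=\lim_r\gamma_r(X|\sigma)$ exists almost surely for every function $X$ of finitely many spins. It is the expectation in the pure state of $\sigma$. Define $m'$ in the same way from $\tau$, and write $m_x=m(\sigma_x)$ and $m_e=m(s_e)$. A finitely supported shift $\delta$ of the couplings acts by

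$$m(X)\ \longrightarrow\ \frac{m(Xe^{\beta\delta\cdot s})}{m(e^{\beta\delta\cdot s})}.\tag{8}$$

For a spin product $X$, the Gibbs property gives $\mathbb E[X(\sigma)X(\tau)]=\mathbb E[m(X)m'(X)]$.

Call a quantity *universal* if it has the same value in all limits of both systems. By gauge invariance, $\gamma_r(X|\sigma)^2$ is a local function. So Lemma 2 shows that $\mathbb E\,m(X)^2$ is universal. In particular $q_{\rm EA}=\mathbb Em_0^2$ is well defined and universal. Integration by parts gives $\mathbb EK_e=\beta(1-\mathbb E[s_e(\sigma)s_e(\tau)])$, so $\mathbb E[m_em'_e]$ is universal too.

Let $\mathcal I$ be the algebra of translation invariant events. The variance bound of Lemma 2, followed by $r\to\infty$, shows that $\mathbb E[m(X)^2|\mathcal I]$ is constant. This is a form of single-replica equivalence [16].

For fixed $r$, subtract from $\sigma_x$ its conditional mean in the box of radius $r$ around $x$, and multiply by $\tau_x$. The resulting variables are orthogonal at distances larger than $2r+1$, so their spatial average vanishes. Doing the same for $\tau$ and letting $r\to\infty$ gives $q_\infty=\mathbb E[m_0m_0'|\mathcal I]$. Therefore

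$$\mathbb E\big[(m_0\mp m_0')^2\,\big|\,\mathcal I\big]=2(q_{\rm EA}\mp q_\infty),\qquad |q_\infty|\le q_{\rm EA}.\tag{9}$$

In the same way, $Q_\infty$ is the average of $\mathbb E[m_em'_e|\mathcal I]$ over the $d$ bonds based at the origin.

The next lemma carries triviality from one limit to all the others. Varying finitely many couplings to constrain pure states is a method of Newman and Stein [16].

**Lemma 3.** *Suppose that $|q_\infty|=q_{\rm EA}>0$ almost surely in one limit of either system. Then in every limit $m(X)=m'(X)$ almost surely for all even spin products $X$, and the law of the field $(\sigma_x\tau_x)$ is universal.*

*Proof.* We start in the given limit. For $e=\langle xy\rangle$ and $t=\tanh\beta\delta$, a shift of $J_e$ by $\delta$ acts by (8) as

$$m_x\to\frac{m_x+tm_y}{1+tm_e},\qquad m_y\to\frac{m_y+tm_x}{1+tm_e}.\tag{10}$$

We claim that no $m_x$ vanishes. Suppose that the event $\{m_x=0,\ m_y\ne0\}$ had positive probability. By the shift property, so would each of the events

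$$\{m_x+tm_y=0,\ \ m_y+tm_x\ne0\},\qquad -1<t<1 .$$

These are uncountably many disjoint events, which is impossible. The lattice is connected, so almost surely either all $m_x$ vanish or none does. The first case is excluded by $\mathbb E[m_0^2|\mathcal I]=q_{\rm EA}>0$.

By (9), almost surely $m'_x=\pm m_x$ for all $x$, with one common sign. By the shift property, the equality $m_x^2=m_x'^2$ also holds after the shifts with $t=\pm\frac12$. In (10) the squared numerators for the two replicas agree, and they are nonzero for at least one of these two values of $t$. The denominators are positive, so $m_e=m_e'$.

The quantity

$$\mathbb E(m_e-m'_e)^2=2\,\mathbb Em_e^2-2\,\mathbb E[m_em_e']$$

is universal. Hence $m_e=m'_e$ almost surely in *every* limit.

Fix any limit. By the shift property the equality persists after all rational shifts $\delta$ on a given finite set of bonds, and by continuity after all real ones. By (8), the functions $\log m(e^{\beta\delta\cdot s})$ and $\log m'(e^{\beta\delta\cdot s})$ then have the same gradient. Both vanish at $\delta=0$, so they coincide. Differentiating their exponentials shows that $m$ and $m'$ agree on all products of bond variables, that is, on all even spin products.

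Thus $\mathbb E[X(\sigma)X(\tau)]=\mathbb E\,m(X)^2$ is universal for even $X$. For odd $X$ it vanishes by spin reversal. These moments determine the law of $(\sigma_x\tau_x)$. ∎

*Proof of Theorem 2.* Take a limit of the system stabilized with $R=q$. By Theorem 1(b), along its subsequence the law of $q_L$ tends to that of $q_\infty$, and $\mathbb E\xi(q_\infty)=\Xi_q$. By (9), $\Xi_q\le\xi(q_{\rm EA})$, with equality exactly when $|q_\infty|=q_{\rm EA}$ almost surely. The law of $q_\infty$ is symmetric and the subsequence was arbitrary, so statements 3 and 4 are equivalent.

Statement 2 implies 1. Statement 1 and Theorem 1(a) give $\xi(q_{\rm EA})\le\Xi_q$, hence 4.

Assume 4. If $q_{\rm EA}=0$, statement 2 follows from (9). Otherwise Lemma 3 applies to a limit of the stabilized system. The law of $q_\infty$ is then universal, which gives 2. ∎

*Proof of Theorem 3.* The mean link overlap $\bar Q$ is universal. By Theorem 1, $v=\Xi_Q-\bar Q^2$ exists, and $v\ge{\rm Var}\,Q_\infty$ in every limit of the standard system.

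For (b), Lemma 3 gives $m_e=m'_e$ in every limit. So $Q_\infty$ is an average of the constants $\mathbb E[m_e^2|\mathcal I]$. This holds in particular in the stabilized system, where Theorem 1(b) now gives $v=0$.

For (a) it remains to show that if $Q_\infty$ is constant, so is $|q_\infty|$. We work first in finite volume, in the standard system, and write $c_{ee'}=\langle s_e;s_{e'}\rangle$.

Fix $z\ne0$ and a self-avoiding path $\Pi$ from $0$ to $z$. Take shifts $\delta$ and $\delta'$ with entries in $\{0,1\}$, supported on $\Pi+x$ and $\Pi+y$ respectively. For $\phi=e^{\beta\delta\cdot s}$ and $\phi'=e^{\beta\delta'\cdot s}$,

$$\log\frac{\langle\phi\phi'\rangle}{\langle\phi\rangle\langle\phi'\rangle}=\beta^2\int_0^1\!\!\int_0^1\sum_{e,e'}\delta_e\delta'_{e'}\,c_{ee'}(J+u\delta+u'\delta')\,du\,du' .$$

For a deterministic vector $k$, Gaussian change of measure and Cauchy-Schwarz give

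$$\mathbb E|c_{ee'}(J+k)|\le e^{|k|^2/2}\,(\mathbb Ec_{ee'}^2)^{1/2}.$$

The functions $\phi,\phi'$ are bounded in terms of $\beta$ and $z$. Moreover

$$\sigma_x\sigma_{x+z}=\prod_{e\in\Pi+x}\frac{e^{\beta s_e}-\cosh\beta}{\sinh\beta}$$

is a fixed linear combination of such functions. Covariances of spin products are bounded by 1, so

$$\mathbb E\langle\sigma_x\sigma_{x+z};\sigma_y\sigma_{y+z}\rangle^2\le C_{\beta,z}\sum_{e\in\Pi+x}\ \sum_{e'\in\Pi+y}(\mathbb Ec_{ee'}^2)^{1/2}.$$

Average over $x,y$ in the window. On the left use the upper bound of Lemma 1(d), and on the right use Cauchy-Schwarz and the lower bound. With $\eta_x=\sigma_x\tau_x$ and $B'=B+2|\Pi|$, we obtain

$${\rm Var}\Big(B^{-d}\sum_{x}\eta_x\eta_{x+z}\Big)\le C'_{\beta,z}\,\big({\rm Var}\,Q_{B'}\big)^{1/2}.$$

Pass to the given limit and let $B\to\infty$. If $Q_\infty$ is constant, then $\mathbb E[\eta_0\eta_z|\mathcal I]$ is constant for every $z$. Hence $\mathbb E[q_B^2|\mathcal I]$ is constant for every $B$. These variables converge in $L^1$ to $q_\infty^2$, which is therefore constant. ∎

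These results give a rigorous basis to the inference made in [1]. If the broad distribution of $|q_B|$ seen there survives as $L$ and then $B$ grow, replica symmetry is broken in the thermodynamic sense. If it collapses onto $q_{\rm EA}$, the stabilized full volume overlap is trivial too, and any structure in the standard one is erased by a perturbation barely larger than a boundary term. Whether the windows pass the test does not depend on the sequence of sizes.

Three points remain open. We have not shown which case occurs in three dimensions, nor that $q_{\rm EA}>0$. Theorem 3 is silent if the windows concentrate on a single value of $|q|$ below $q_{\rm EA}$, or if $q_{\rm EA}=0$. At $\epsilon=0$ exactly, equality of window and full volume overlaps is proved only when the right side of (7) vanishes. That quantity can be estimated numerically, by measuring $\mathbb Eq_L^2$ with and without a weak Sherrington-Kirkpatrick term.
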